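\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\DeclareMathOperator{\TC}{TC}
\DeclareMathOperator{\cat}{cat}
\DeclareMathOperator{\zcl}{zcl}
\DeclareMathOperator{\hdim}{hdim}
\DeclareMathOperator{\cd}{cd}
\DeclareMathOperator{\Sec}{Sec}
\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator*{\tfib}{tfib}
\DeclareMathOperator*{\holim}{holim}
\newcommand{\R}{\mathbb{R}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\title{The higher topological complexity of configuration spaces of three-dimensional workspaces---and of tori}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the higher topological complexity of collision-free motion for any number of labelled point robots in any bounded region of $3$-space with smooth boundary. The obstacles may be knotted and linked. Apart from three exceptional regions, the $s$-th topological complexity for $n$ robots is $n$ times that for one robot, and equals $sn$, $(2s-1)n$ or $2sn$. The main upper bound comes from an obstruction theory indexed by partitions of the set of robots. The same method determines the higher topological complexity of the ordered configuration spaces of tori of every dimension $d\ge2$.
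\end{abstract}

\tableofcontents

\section{Introduction}

Fix an integer $s\ge2$. For a path connected space $X$, consider the fibration
$$e_s\colon X^{[1,s]}\to X^s,\qquad e_s(\gamma)=(\gamma(1),\dots,\gamma(s)).$$
An open subset of $X^s$ over which $e_s$ has a section is a \emph{local domain}. A cover of $X^s$ by local domains, with a section chosen on each, is a \emph{motion planner}. The $s$-th topological complexity $\TC_s(X)$, due to Farber~\cite{Fa03} for $s=2$ and to Rudyak~\cite{Ru} in general, is one less than the least number of domains in a motion planner.

\begin{definition}
(a) A \emph{zero-divisor} is a class in $H^*(X^s;\mathbb Q)$ that vanishes on the diagonal. We write $\zcl_s(X)$ for the greatest length of a nonzero product of zero-divisors.

(b) We write $\hdim(X)$ for the least dimension of a CW complex homotopy equivalent to $X$. For a pair $(B,B')$, $\cd(B,B')$ is the supremum of the degrees in which the pair has nonzero cohomology for some system of local coefficients.
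\end{definition}

The following standard estimates can be found in~\cite{BGRT,Sch}. Here $\cat$ is the reduced Lusternik--Schnirelmann category and $T^m=(S^1)^m$.

\begin{proposition}\label{basic}
For connected manifolds $X$ and $X'$,
$$\zcl_s(X)\le\TC_s(X)\le s\cat(X)\le s\hdim(X)$$
and $\TC_s(X\times X')\le\TC_s(X)+\TC_s(X')$. Also $\TC_s(T^m)=(s-1)m$.
\end{proposition}

The states of $n\ge1$ labelled robots that move in a manifold $M$ without colliding form the configuration space
$$F(M,n)=\{(x_1,\dots,x_n)\in M^n\mid x_i\ne x_j\text{ for }i\ne j\}.$$
By a \emph{workspace} we mean a manifold $\Omega$ diffeomorphic to the interior of a compact connected smooth $3$-dimensional submanifold $\overline\Omega$ of $\R^3$. The complement in $\R^3$ of a compact polyhedron is a workspace whenever it is connected.

By the prime decomposition and the loop theorem (see~\cite{AFW}), $\overline\Omega$ is a connected sum of irreducible submanifolds of $S^3$ with nonempty boundary. Each summand is obtained by attaching $1$-handles either to a ball, or to a disjoint union of irreducible manifolds which have incompressible boundary and are not balls. We call the latter manifolds $Y_1,\dots,Y_p$ the \emph{essential pieces} of $\Omega$. They are aspherical, each of them embeds in $\Omega$, and
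\begin{equation}\label{grushko}
\pi_1\Omega=\pi_1Y_1*\dots*\pi_1Y_p*F_g
\end{equation}
with $F_g$ free of rank $g\ge0$. Put
$$
\tau_s(\Omega)=\begin{cases}
s&\text{if $p=0$ (the \emph{free case});}\\
2s-1&\text{if $p=1$ and $Y_1$ is Seifert fibred (the \emph{Seifert case});}\\
2s&\text{otherwise.}
\end{cases}
$$

\begin{theorem}\label{main}
For every workspace $\Omega$, every $n\ge1$ and every $s\ge2$,
$$
\TC_s(F(\Omega,n))=\begin{cases}
n\,\tau_s(\Omega)-s&\text{if }\Omega\cong\R^3;\\
n\,\tau_s(\Omega)-1&\text{if }\Omega\cong S^1\times\R^2\text{ or }\Omega\cong T^2\times\R;\\
n\,\tau_s(\Omega)&\text{otherwise.}
\end{cases}
$$
\end{theorem}

\begin{corollary}
If $\Omega$ is not one of the three exceptional workspaces, then $\TC_s(F(\Omega,n))=n\TC_s(\Omega)$.
\end{corollary}

\begin{example}
Let $K\subset\R^3$ be a smooth knot. Then $\TC_s(F(\R^3-K,n))$ is $sn$ for the unknot, $(2s-1)n$ for a nontrivial torus knot, and $2sn$ for every other knot.
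\end{example}

Our method also handles robots in a box with periodic boundary conditions.

\begin{theorem}\label{tori}
For $d\ge2$, $n\ge1$ and $s\ge2$,
$$\TC_s(F(T^d,n))=(s-1)d+(n-1)\min\{(s-1)d,\ s(d-1)\}.$$
\end{theorem}

Collision-free motion in $3$-space is one of the original problems of the subject. Farber~\cite{Fa04} treated one robot among topologically trivial obstacles. Farber and Yuzvinsky~\cite{FY} treated many robots without obstacles, and Farber, Grant and Yuzvinsky~\cite{FGY} added point obstacles. Gonz\'alez and Grant~\cite{GoGr} extended the last two results to all $s$. This accounts for the simply connected workspaces in Theorem~\ref{main}. The corresponding problem for closed orientable surfaces, including the case $d=2$ of Theorem~\ref{tori}, was solved by Cohen and Farber~\cite{CF} and by Gonz\'alez and Guti\'errez~\cite{GoGu}; see the survey~\cite{Co}.

For non-simply connected manifolds of higher dimension, the closest results we know of concern two robots. Zapata~\cite{Za} studied $\TC_2(F(G\times\R^k,2))$ for certain compact Lie groups $G$. The case $n=2$ of Theorem~\ref{tori} follows from the formulas for skeleta of tori of Cohen and Pruidze~\cite{CP} and of Gonz\'alez, Guti\'errez and Yuzvinsky~\cite{GGY}.

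The main difficulty is the upper bound in the Seifert case. There, dimension gives only $2sn$. A free action of a compact Lie group lowers the dimensional bound by the dimension of the group, an idea due to Grant~\cite{Gr}. But a circle acting on the workspace moves all the robots at once, so it saves one unit, and we must save $n$. We therefore partition the robots into blocks and ignore collisions between different blocks. Each block can then be rotated by its own circle, which saves one unit per block. On the other hand, an obstruction that involves all $k$ robots of a block occurs at least $k-1$ degrees higher than usual. The two savings add up to $n$ for every partition. This argument proves that optimal motion planners exist; it does not exhibit them.

Section~\ref{upper} contains the upper bounds for Theorem~\ref{main}, and Sections~\ref{lower} and~\ref{nonseifert} contain the lower bounds. Theorem~\ref{tori} is proved in Section~\ref{other}.

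\section{Motion planners}\label{upper}

Write $[n]=\{1,\dots,n\}$. For $\beta\subseteq[n]$, let $F(M,\beta)$ be the configuration space of robots labelled by $\beta$. Manifolds in this section have no boundary. A connected noncompact $d$-manifold has $\hdim\le d-1$, so the Fadell--Neuwirth fibrations~\cite{FN} give, for connected $M$ of dimension $d\ge2$,
\begin{equation}\label{dim}
\hdim F(M,k)\le\begin{cases}(d-1)k&\text{if $M$ is not compact;}\\ (d-1)k+1&\text{if $M$ is compact.}\end{cases}
\end{equation}
In particular $\TC_s(F(\Omega,n))\le2sn$ for every workspace. It remains to improve this bound in the free and Seifert cases.

\subsection{Free case}

We sort configurations by the heights of the robots, as Mas-Ku and Torres-Giese~\cite{MT} do in Euclidean space.

\begin{proposition}\label{free}
If $p=0$, then $\cat F(\Omega,n)\le n$, and so $\TC_s(F(\Omega,n))\le sn$.
\end{proposition}

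\begin{proof}
Here $\overline\Omega$ is a connected sum of handlebodies. Thus $\Omega$ is diffeomorphic to the complement in $S^3$ of finitely many points and bouquets of circles that lie in disjoint discs of the equator. Projecting from a deleted point, we may assume $\Omega=\R^3-Z$, with $Z$ a closed subset of the horizontal plane.

Let $z_i$ be the height of the $i$-th robot. Let $D_j$, for $0\le j\le n$, consist of the configurations with exactly $j$ distinct nonzero heights. Prescribing the signs ($+$, $-$ or $0$) of all $z_i$ and all $z_i-z_{i'}$ defines a set $X_\varepsilon$ which is open in a linear subspace. A limit point of $X_\varepsilon$ outside $X_\varepsilon$ has fewer distinct nonzero heights. Hence $D_j$ is a submanifold, and is a topological disjoint union of sets $X_\varepsilon$.

On $X_\varepsilon$, the least positive number $\delta$ among $1$, the $|z_i|$ and the $|z_i-z_{i'}|$ is a continuous function. Raise the $i$-th robot by $ti\delta/(n+1)$, for $0\le t\le1$. For $t>0$ all heights are distinct and nonzero, with a sign pattern $\varepsilon'$ that depends only on $\varepsilon$. The set $X_{\varepsilon'}$ is convex. So $D_j$, and hence a tubular neighbourhood of $D_j$, is contractible in $F(\Omega,n)$.
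\end{proof}

\subsection{Paths that avoid some of the collisions}

We use spectra, and local systems of spectra over a space. A spectrum is \emph{$c$-connective} if its homotopy groups vanish below degree $c$. For a local system $\mathcal J$ over $B$, let $\Sec(B;\mathcal J)$ be its spectrum of sections, and let $\Sec(B,B';\mathcal J)$ be the fibre of restriction to $B'\subseteq B$. The fibrewise Postnikov tower shows that
\begin{equation}\label{ahss}
\Sec(B,B';\mathcal J)\text{ is $(c-\cd(B,B'))$-connective if $\mathcal J$ is fibrewise $c$-connective.}
\end{equation}

Let $\mathcal L$ be a finite lattice with least element $\hat0$ and greatest element $\hat1$. The \emph{total fibre} of a contravariant functor $\Phi$ from $\mathcal L$ to spectra is
$$\tfib_{\xi\in\mathcal L}\Phi(\xi)=\fib\Big(\Phi(\hat1)\to\holim_{\xi<\hat1}\Phi(\xi)\Big).$$
This construction is exact, and over a product of lattices it can be performed one variable at a time. It vanishes on constant functors if $\hat0\ne\hat1$. If every $\Phi(\xi)$ is $c$-connective and the longest chain in $\mathcal L$ has $\ell+1$ elements, then the total fibre is $(c-\ell)$-connective.

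Let $\Pi$ be the lattice of partitions of $[n]$, with finer partitions smaller. The next estimate is in the spirit of the disjunction estimates of embedding calculus (compare~\cite{GK}), with partitions in place of subsets.

Fix $d\ge3$ and $\rho\in\Pi$. Assign to each block of $\rho$ a connected manifold, which is either $d$-dimensional or a circle. Let $M_i$ be the manifold assigned to the block of $i$. Let $r$ and $r'$ be the sums of the numbers $|\beta|-1$ over the $d$-dimensional blocks and over the circle blocks, respectively. Let $S_1,\dots,S_t$, with $t\ge0$, be disjoint nonempty unions of $d$-dimensional blocks. In the manifold of each block in these unions, mark a finite set of points.

For $\xi=(\sigma,I)$ in the lattice $\mathcal L=[\hat0,\rho]\times2^{[t]}$, let $X_\xi\subseteq\prod_iM_i$ be the open set defined by two conditions:
\begin{itemize}
\item robots in the same block of $\sigma$ occupy different points;
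\item for $a\in I$, no robot in $S_a$ occupies a marked point.
\end{itemize}
Fix $b\in(X_{\hat1})^s$, and let $P_\xi$ be the fibre over $b$ of the fibration $e_s$ for $X_\xi$. The $P_\xi$ are open subsets of $P_{\hat0}$ which shrink as $\xi$ grows.

\begin{lemma}\label{conn}
The spectrum $\tfib_\xi\Sigma^\infty_+P_\xi$ is $\big((d-2)(r+t)-r'\big)$-connective.
\end{lemma}

\begin{proof}
Consider the elements $\eta<\hat1$ obtained from $\hat1$ either by splitting one $d$-dimensional block in two, or by deleting one index $a$ from $[t]$. In the first case, let $U_\eta\subseteq P_{\hat0}$ be the open set of paths along which no robot of one half meets a robot of the other half. In the second case, let $U_\eta$ be the open set of paths along which no robot of $S_a$ meets a marked point. Put $U=\bigcup_\eta U_\eta$.

We first show that $\xi\mapsto\Sigma^\infty_+(P_\xi\cap U)$ has zero total fibre. By Mayer--Vietoris it suffices to prove this with $U$ replaced by an open subset $V$ of some $U_\eta$. Then $P_\xi\cap V=P_{\xi\wedge\eta}\cap V$, so the functor factors through $\xi\mapsto\xi\wedge\eta$. For each $\zeta\le\eta$, the poset $\{\xi<\hat1\mid\xi\wedge\eta\ge\zeta\}$ has least element $\zeta$. By cofinality, the homotopy limit over $\xi<\hat1$ is the value at $\eta$. This is also the value at $\hat1$, as required.

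Next we show that each pair $(P_\xi,P_\xi\cap U)$ is $\big((d-1)(r+t)-1\big)$-connected. Along a path outside $U$, the pairs of robots that collide form a connected graph on each $d$-dimensional block, and some robot of each $S_a$ meets a marked point. Choose one such robot in each $S_a$. Choose also a rooted spanning tree in each graph, using the chosen robot as root if the block contains one. We obtain $r+t$ events, each of codimension $d$. Each of them requires a different robot to be, at some time, at the position of its parent or at a marked point.

Now take a map $(D^m,\partial D^m)\to(P_\xi,P_\xi\cap U)$. No event occurs near the times $1,\dots,s$. Away from those times, smooth the family and perturb each robot by its own generic small vector field. The equations for the events are triangular in these perturbations. So for each of the finitely many systems of events, the resulting equations on $D^m\times[1,s]^{r+t}$ can be made transverse. They have no solution if $m+r+t<d(r+t)$. This proves the connectivity statement.

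The total fibre in the lemma is therefore that of the cofibres of $\Sigma^\infty_+(P_\xi\cap U)\to\Sigma^\infty_+P_\xi$. These are $(d-1)(r+t)$-connective, and the longest chain in $\mathcal L$ has $r+r'+t+1$ elements.
\end{proof}

For a space $P$, let $J(P)$ be the cofibre of $\Sigma^\infty_+P\to\mathbb S$, where $\mathbb S$ is the sphere spectrum. It is the suspension spectrum of the unreduced suspension of $P$.

\begin{corollary}\label{connJ}
The spectrum $\tfib_\xi J(P_\xi)$ is $\big(1+(d-2)(r+t)-r'\big)$-connective.
\end{corollary}

\begin{proof}
If $\hat0\ne\hat1$, it is the suspension of the spectrum in Lemma~\ref{conn}. Otherwise it is $J(P_{\hat0})$, and $P_{\hat0}$ is nonempty because the $M_i$ are connected.
\end{proof}

\subsection{A criterion for the existence of motion planners}

Applying $J$ to the fibres of a fibration $E\to B$ gives a local system $\mathcal J$ over $B$. The maps $\mathbb S\to J(E_b)$ form a section $e$ of $\mathcal J$, natural in the fibration. We need the following known property of this stable Euler class; compare~\cite{KW}.

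\begin{lemma}\label{euler}
Let $B$ be a manifold and $E\to B$ a fibration with nonempty fibres. Suppose that $N\ge2$, that $\hdim B\le2N-1$, and that $e^{N+1}=0$ in $\pi_0\Sec(B;\mathcal J^{\wedge(N+1)})$. Then $B$ is covered by $N+1$ open sets over which $E$ has sections.
\end{lemma}

\begin{proof}
By~\cite{Sch}, we need a section of the $(N+1)$-fold fibrewise join of $E$. Its fibre $K$ is $(N-1)$-connected, and $J(K)=J(E_b)^{\wedge(N+1)}$. By the Freudenthal theorem, the natural map from $K$ to the space of paths in $\Omega^\infty J(K)$ between the two suspension points is $(2N-1)$-connected. A null-homotopy of $e^{N+1}$ is a section of the fibration formed by these path spaces. It lifts to the join because $\hdim B\le2N-1$.
\end{proof}

Different blocks of robots will be allowed to use different manifolds and different symmetries.

\begin{definition}
A \emph{mode} is a triple $(A,M,G)$, where $M$ is a connected manifold, $G$ is a compact Lie group acting on $M$, and $A\subseteq M$ is an invariant submanifold. A morphism $(A,M,G)\to(A',M',G')$ consists of inclusions $A'\subseteq A$ and $M\subseteq M'$, together with a homomorphism $G'\to G$ for which both inclusions are equivariant.
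\end{definition}

In the mode $(A,M,G)$, the prescribed positions lie in $A$, the paths run in $M$, and the constructions are $G$-equivariant. Fix an integer $N\ge2$, a diagram of modes indexed by a finite poset $W$, and an element $w_*\in W$ whose mode has the form $(M_*,M_*,G_*)$.

We use one partition for each of the $N+1$ smash factors. The \emph{blocks} of $\lambda=(\rho_0,\dots,\rho_N)\in\Pi^{N+1}$ are the blocks of $\rho_0\vee\dots\vee\rho_N$. For such a block $\beta$, put
$$r_\beta=\sum_{\alpha=0}^N\ \sum_{\delta\in\rho_\alpha,\ \delta\subseteq\beta}(|\delta|-1).$$
Superposing spanning trees of all these sets $\delta$ gives a connected multigraph on $\beta$ with $r_\beta$ edges. Hence $r_\beta\ge|\beta|-1$. Call $\beta$ \emph{tight} if equality holds, that is, if the multigraph is a tree. Call it \emph{loose} otherwise.

If $\lambda\le\lambda'$, then the spanning trees for $\lambda$ extend to spanning trees for $\lambda'$. So a block of $\lambda$ inside a tight block of $\lambda'$ is tight. Let $W_\lambda\subseteq W^n$ be the poset of functions $w\colon[n]\to W$ that are constant on each block of $\lambda$ and equal to $w_*$ on the loose blocks. The preceding observation gives
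\begin{equation}\label{mono}
W_{\lambda'}\subseteq W_\lambda\qquad\text{for }\lambda\le\lambda'.
\end{equation}

Let $w\in W_\lambda$. If $w$ is constant on $\beta\subseteq[n]$, write $(A_\beta,M_\beta,G_\beta)$ for its mode there. Using a subscript $hG$ for the Borel construction, put
$$B(\lambda,w)=\prod_{\beta\text{ block of }\lambda}\big(F(A_\beta,\beta)^s\big)_{hG_\beta}.$$
For $\sigma\le\rho_0\vee\dots\vee\rho_N$, restrict the fibration $e_s$ of the space $\prod_{\delta\in\sigma}F(M_\delta,\delta)$ to $\prod_\beta F(A_\beta,\beta)^s$. The restriction is equivariant for $\prod_\beta G_\beta$, so it defines a fibration over $B(\lambda,w)$. Let $\mathcal J(\sigma,w)$ be the associated local system, and put
$$E_\lambda=\holim_{w\in W_\lambda}\ \Sec\Big(B(\lambda,w);\ \bigwedge_{\alpha=0}^N\ \tfib_{\sigma\le\rho_\alpha}\mathcal J(\sigma,w)\Big).$$

\begin{proposition}\label{criterion}
If $s\hdim F(M_*,n)\le2N-1$ and $E_\lambda$ is $1$-connective for every $\lambda\in\Pi^{N+1}$, then $\TC_s(F(M_*,n))\le N$.
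\end{proposition}

\begin{proof}
For $\mu=(\sigma_0,\dots,\sigma_N)\le\lambda$, put
$$E[\mu,\lambda]=\holim_{w\in W_\lambda}\ \Sec\Big(B(\lambda,w);\ \bigwedge_\alpha\mathcal J(\sigma_\alpha,w)\Big).$$
This is a covariant functor on the poset of intervals of $\Pi^{N+1}$, ordered by inclusion. Indeed, decreasing $\mu$ enlarges the path spaces. Increasing $\lambda$ restricts the index poset, by~\eqref{mono}, and pulls sections back along the map of Borel constructions induced by inclusions of spaces and diagonal homomorphisms of groups. Let $E$ be the homotopy limit of this functor.

By naturality, the sections $e\wedge\dots\wedge e$ define an element of $\pi_0E$. Evaluate it at $\mu=\lambda=\hat1$ and $w\equiv w_*$, and pull it back to $F(M_*,n)^s$. The result is the class $e^{N+1}$ of the fibration $e_s$ for $F(M_*,n)$. By Lemma~\ref{euler}, it suffices to prove $\pi_0E=0$.

List the elements of $\Pi^{N+1}$ in an order that extends the partial order. Given $\lambda$, let $\mathcal S$ be the poset of intervals whose upper end precedes $\lambda$ in the list. Let $\mathcal S'$ be obtained by adding the intervals $[\mu,\lambda]$ with $\mu<\lambda$, and let $\mathcal S''=\mathcal S'\cup\{[\lambda,\lambda]\}$.

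For $\mu<\lambda$, the members of $\mathcal S$ contained in $[\mu,\lambda]$ form a contractible poset, because of the inclusions $[\mu',\lambda']\subseteq[\mu,\lambda']\supseteq[\mu,\mu]$. So the homotopy limits over $\mathcal S$ and $\mathcal S'$ agree. The element $[\lambda,\lambda]$ is minimal in $\mathcal S''$, and the elements above it are the $[\mu,\lambda]$ with $\mu<\lambda$. Therefore
$$\fib\Big(\holim_{\mathcal S''}\to\holim_{\mathcal S}\Big)\simeq\tfib_{\mu\le\lambda}E[\mu,\lambda]\simeq E_\lambda.$$
Thus $E$ has a finite filtration with layers $E_\lambda$, and is $1$-connective.
\end{proof}

Symmetry enters the estimates through the next lemma.

\begin{lemma}\label{quotient}
Let a compact connected Lie group $G$ act smoothly on a manifold $B$, freely outside a closed invariant submanifold $B'$. Then $\cd(B_{hG},B'_{hG})\le\cd(B,B')-\dim G$.
\end{lemma}

\begin{proof}
By excision and freeness, $c=\cd(B_{hG},B'_{hG})$ is at most $\dim B$. Choose coefficients $V$ with $H^c(B_{hG},B'_{hG};V)\ne0$. This group is the corner term $E_2^{c,\dim G}$ of the Serre spectral sequence of $G\to B\to B_{hG}$. It survives, so $H^{c+\dim G}(B,B';V)\ne0$.
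\end{proof}

\subsection{Seifert case}

\begin{proposition}\label{seifert}
In the Seifert case, $\TC_s(F(\Omega,n))\le(2s-1)n$.
\end{proposition}

Let $Y$ be the interior of the essential piece. The manifold $\overline\Omega$ is obtained from that piece by deleting balls and attaching $1$-handles. So there are a finite set $O\subset Y$, a finite union $D$ of disjoint properly embedded planes in $\Omega$, and an identification
$$Y_0:=Y-O=\Omega-D.$$

\begin{lemma}\label{coprime}
The Seifert fibres of $Y$ are the orbits of an effective action of $G=S^1$. The isotropy groups $H_C$ of the exceptional fibres $C$ have pairwise coprime orders.
\end{lemma}

\begin{proof}
Since $Y\subset S^3$, it is orientable and contains no Klein bottle. So its base is orientable, and the fibration comes from a circle action. In the usual presentation of $H_1(Y)$, the relations are $a_ix_i+b_ih=0$, one for each exceptional fibre. Here $a_i$ is the order of the isotropy group and $h$ is the regular fibre. These relations are independent over $\mathbb Q$. If a prime divided two of the $a_i$, they would be dependent modulo that prime, and $H_1(Y)$ would have torsion. Alexander duality rules this out.
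\end{proof}

\begin{lemma}\label{handles}
$\cd\big(F(\Omega,k),F(Y_0,k)\big)\le2k-1$.
\end{lemma}

\begin{proof}
Let $Z_m\subseteq F(\Omega,k)$ be the open set where the robots $m+1,\dots,k$ lie in $Y_0$. Thus $Z_0=F(Y_0,k)$ and $Z_k=F(\Omega,k)$. The difference $Z_m-Z_{m-1}$ is the closed hypersurface of $Z_m$ on which robot $m$ lies in $D$. It fibres over $D\times F(Y_0,k-m)$, and the fibre is the space of configurations of $m-1$ robots in a punctured copy of $\Omega$. By~\eqref{dim} it has $\hdim\le2(k-1)$. The Thom isomorphism gives $\cd(Z_m,Z_{m-1})\le2k-1$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{seifert}]
Put $N=(2s-1)n$, and note that $2sn\le2N-1$. We apply Proposition~\ref{criterion} to the diagram of modes
$$(Y,Y,G)\to(Y_0,Y,1)\leftarrow(Y_0,Y_0,1)\to(Y_0,\Omega,1)\leftarrow(\Omega,\Omega,1)=w_*,$$
to which we attach, for each exceptional fibre $C$, the branch
$$(C,C,G/H_C)\to(C,Y,G)\leftarrow(Y,Y,G).$$
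Let $\Phi$ be a functor from this poset $W$ to spectra. Building $W$ from the branches towards $w_*$ gives a natural filtration of $\holim\Phi$ with the following layers:
\begin{itemize}
\item[(a)] $\Phi(C,C,G/H_C)$, one for each $C$;
\item[(b)] the fibre of $\Phi(Y,Y,G)\to\prod_C\Phi(C,Y,G)$;
\item[(c)] the fibre of $\Phi(Y_0,Y_0,1)\to\Phi(Y_0,Y,1)$;
\item[(d)] the fibre of $\Phi(\Omega,\Omega,1)\to\Phi(Y_0,\Omega,1)$.
\end{itemize}

Fix $\lambda$. The poset $W_\lambda$ is a product of copies of $W$, one for each tight block. So $E_\lambda$ has a finite filtration whose layers are indexed by a choice of one of the layers (a)--(d) for each tight block. The arrows in (b) and (d) only restrict the base, and the arrow in (c) only changes the local system. Hence each layer of $E_\lambda$ has the form $\Sec(B,B';\mathcal T)$. Here $(B,B')$ is the product over all blocks $\beta$ of the pairs in the following table, in which $k=|\beta|$.
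$$
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|c|c|c}
\text{block}&\text{pair}&\text{bound $c_\beta$ on }\cd&\text{gain }g_\beta\\ \hline
\text{loose}&F(\Omega,\beta)^s&2sk&r_\beta\ge k\\
\text{(a)}&\big(F(C,\beta)^s\big)_{h(G/H_C)}&s-1&-(k-1)\\
\text{(b)}&\big(F(Y,\beta)^s,\ \bigsqcup_CF(C,\beta)^s\big)_{hG}&2sk-1&k-1\\
\text{(c)}&F(Y_0,\beta)^s&2sk&k\\
\text{(d)}&\big(F(\Omega,\beta)^s,\ F(Y_0,\beta)^s\big)&2sk-1&k-1
\end{array}
$$
The bounds $c_\beta$ for loose blocks and for (c) come from~\eqref{dim}. For (d) use Lemma~\ref{handles} as well, changing one factor at a time. For (a) and (b) use Lemma~\ref{quotient}. Indeed, $F(C,\beta)$ is homotopy equivalent to a disjoint union of circles, and $G/H_C$ acts freely on it. By Lemma~\ref{coprime}, $G$ acts freely on $F(Y,\beta)^s$ outside the sets $F(C,\beta)^s$. Since $\cd$ is subadditive on products of pairs, $\cd(B,B')\le\sum_\beta c_\beta$.

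We claim that $\mathcal T$ is fibrewise $(N+1+\sum_\beta g_\beta)$-connective. Suppose there are $t$ blocks of type (c). Then $\mathcal T$ is the total fibre of a $t$-cube of local systems of the form $\bigwedge_\alpha\tfib_{\sigma\le\rho_\alpha}\mathcal J(\sigma,w)$. Each direction of the cube enlarges $Y_0$ to $Y$ for the paths of one block, in all $N+1$ smash factors at once.

Factor each of these maps into $N+1$ maps that change one smash factor at a time. This filters $\mathcal T$ by layers $\bigwedge_\alpha\mathcal T_\alpha$, one for each way of assigning the $t$ directions to indices $\alpha$. The fibre of $\mathcal T_\alpha$ is a spectrum as in Corollary~\ref{connJ}, with $d=3$ and $\rho=\rho_\alpha$. Its sets $S_a$ are the blocks of type (c) assigned to $\alpha$, and the marked points are those of $O$.

Add the estimates of Corollary~\ref{connJ} over all $\alpha$. The constant terms give $N+1$. A block of type (a) contributes $-r_\beta$, a block of type (c) contributes $r_\beta+1$, and every other block contributes $r_\beta$. Since $r_\beta=k-1$ for tight blocks, the claim follows.

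In every row of the table, $c_\beta-g_\beta\le(2s-1)k$. Hence $\sum_\beta(c_\beta-g_\beta)\le N$. By~\eqref{ahss}, every layer of $E_\lambda$ is $1$-connective.
\end{proof}

Finally, each exceptional workspace is a Lie group $\Omega=T^m\times\R^{3-m}$ with $m\le2$. So
$$F(\Omega,n)\cong\Omega\times F(\Omega-\{1\},n-1).$$
Propositions~\ref{basic}, \ref{free} and~\ref{seifert} give $\TC_s(F(\Omega,n))\le(s-1)m+(n-1)\tau_s(\Omega)$. This is the value stated in Theorem~\ref{main}, so all the upper bounds are proved.

\section{Subgroups and zero-divisors}\label{lower}

In this section we prove the lower bounds of Theorem~\ref{main} when every essential piece is Seifert fibred; this includes the case $p=0$. A circle or a closed surface $Z$ embedded in $\Omega$ has $n$ disjoint parallel copies. They define a map $Z^n\to F(\Omega,n)$ whose composite with the inclusion into $\Omega^n$ is homotopic to the product of the embeddings.

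The first lemma is an instance of the subgroup bound of Grant, Lupton and Oprea~\cite{GLO}, extended to all $s$ by Farber and Oprea~\cite{FO}.

\begin{lemma}\label{subgroups}
Let each of $Z$ and $Z'$ be a $\pi_1$-injective circle or torus embedded in $\Omega$. If no nontrivial element of $\pi_1Z'$ is conjugate into $\pi_1Z$, then
$$\TC_s(F(\Omega,n))\ge n\big(\dim Z'+(s-1)\dim Z\big).$$
\end{lemma}

\begin{proof}
Consider the map from the torus $K=(Z')^n\times(Z^n)^{s-1}$ to $F(\Omega,n)^s$. On a local domain, the $s$ projections to $F(\Omega,n)$ are homotopic. So a loop in the preimage of a local domain gives, for each robot, $s$ mutually conjugate elements of $\pi_1\Omega$. By hypothesis they are all trivial. The preimage is therefore contractible in $K$, and $\TC_s(F(\Omega,n))\ge\cat K=\dim K$.
\end{proof}

With the notation of~\eqref{grushko}, this gives the bound $n\tau_s(\Omega)$ in the following cases.
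\begin{itemize}
\item If $p\ge2$, take boundary-parallel tori in $Y_1$ and in $Y_2$.
\item If $p=0$ and $g\ge2$, take two free generators.
\item If $p=1$ and $g\ge1$, take a boundary-parallel torus $Z\subset Y_1$ and a free generator $Z'$.
\item If $p=1$ and $Y_1\not\cong T^2\times[0,1]$, take the same $Z$. The piece $Y_1$ is not a solid torus and contains no Klein bottle, so its base orbifold has a hyperbolic structure of finite area. Let $Z'$ project to a closed geodesic.
\end{itemize}
In the remaining cases, $\Omega$ is $T^m\times\R^{3-m}$ with $q\ge0$ points deleted, where $m\le2$. For $m=0$, the values $s(n-1)$ if $q=0$ and $sn$ if $q\ge1$ are those of~\cite{GoGr}. The next lemma settles the other two values of $m$.

\begin{lemma}
For $m=1,2$, the number $\zcl_s(F(\Omega,n))$ is at least $(s-1)mn+n$ if $q\ge1$, and at least $(s-1)mn+n-1$ if $q=0$.
\end{lemma}

\begin{proof}
Embed $T^m\times\R^{3-m}$ in $\R^3$. For a class $y$ on $F(\Omega,n)$, let $y(j)$ be its pullback along the $j$-th projection of $F(\Omega,n)^s$.

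Suppose $q\ge1$, and let $o$ be a deleted point. Let $\omega_i$ be the pullback of the generator of $H^2(S^2)$ under $x\mapsto(x_i-o)/|x_i-o|$. Define a map
$$(S^2)^n\times(T^{mn})^{s-1}\to F(\Omega,n)^s$$
using small concentric spheres about $o$ in the first factor, and parallel copies of $T^m$ in the others. Let $y$ run through the $mn$ one-dimensional generators pulled back from $(T^m)^n$, and let $2\le j\le s$. The zero-divisors $y(j)-y(1)$ restrict to a basis of $H^1\big((T^{mn})^{s-1}\big)$. So their product with the $n$ zero-divisors $\omega_i(1)-\omega_i(2)$ restricts to a generator of the top cohomology.

If $q=0$, choose any $o\in\Omega$. In the first factor, keep robot $1$ at $o$ and put the other $n-1$ robots on the spheres. Define $\omega_i$, for $i\ge2$, using $x_i-x_1$. The same computation applies.
\end{proof}

\section{The non-Seifert case}\label{nonseifert}

The following result completes the proof of Theorem~\ref{main}.

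\begin{theorem}\label{maximal}
If some essential piece $Y$ of $\Omega$ is not Seifert fibred, then $\TC_s(F(\Omega,n))\ge2sn$.
\end{theorem}

We construct a class of degree $2s$ on $Y^s$ which has weight $2s$ in the sense of Farber and Grant~\cite{FG}, and whose $n$-fold product survives the removal of the collisions. The weight is established by studying centralizers, as in~\cite{FGLO,Dr,Li}.

In this section $Y$ is compact, $\pi=\pi_1Y$, and $F(Y,n)$ refers to the interior of $Y$. We use the following standard consequences of the torus decomposition and of Thurston's hyperbolization theorem; see~\cite{AFW}.

A minimal family of disjoint incompressible tori cuts $Y$ into \emph{parts} $Y_v$, each of which is Seifert fibred or has hyperbolic interior. Since $Y\subset S^3$, the tori separate and there are no Klein bottles. So the dual graph is a tree, every $\pi_1Y_v$ is nonabelian, and the Seifert parts have hyperbolic base orbifolds.

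In the group of a hyperbolic part, the maximal abelian subgroups are malnormal. Each of them is cyclic or conjugate to the group of a boundary torus. In a Seifert part, only powers of the regular fibre stabilize two boundary planes of the universal cover. The fibres of adjacent Seifert parts are independent in the common torus. Consequently, in the Bass--Serre tree $\mathcal B$ of the decomposition,
\begin{equation}\label{acyl}
\text{the fixed set of a nontrivial element of $\pi$ has diameter at most $2$.}
\end{equation}

\subsection{Classes that survive in the configuration space}

For each part $Y_v$ we choose a subgroup $K_v\le\pi$ and a curve $\gamma_v\subset Y_v$ that misses all torus components of $\partial Y_v$.

Suppose first that $\partial Y_v$ consists of tori. Choose an element of $\pi_1Y_v$ which is loxodromic, or which projects to a hyperbolic element of the base orbifold group. Let $K_v$ be the cyclic group it generates, and let $\gamma_v$ be a loop representing it. A nontrivial element of $K_v$ is not peripheral in $Y_v$. So it fixes only one vertex of $\mathcal B$, and it stabilizes no component of $\partial\widetilde Y$.

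Suppose next that $\partial Y_v$ has a component $\Sigma$ of genus at least two. Then at least two components of $\partial\widetilde Y_v$ cover surfaces of genus at least two. Otherwise $\Sigma$ would be the only such surface and $\Sigma\to Y_v$ would be a homotopy equivalence, giving the contradiction $\chi(\Sigma)=\chi(\partial Y_v)=2\chi(Y_v)=2\chi(\Sigma)$. Let $K_v=1$, and let $\gamma_v$ be the projection of an arc that joins two such components. They are also components of $\partial\widetilde Y$.

For $K\le\pi$, put $Y_K=\widetilde Y/K$. Poincar\'e--Lefschetz duality gives
$$H^j(Y;\mathbb F_2[\pi/K])\cong H_{3-j}(Y_K,\partial Y_K;\mathbb F_2).$$
If $K$ is conjugate into $K_v$, then $Y_K$ is homotopy equivalent to a point or a circle, and $\partial Y_K$ is a union of planes. So these groups vanish for $j\le1$.

Put $V_v=\mathbb F_2[\pi/K_v]$. The curve $\gamma_v$ lifts to a nonzero class in $H_1(Y_{K_v},\partial Y_{K_v};\mathbb F_2)$. Let $u_v\in H^2(Y;V_v)$ be its dual. Then $u_v\ne0$, and $u_v$ vanishes on $Y-\gamma_v$.

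\begin{lemma}\label{survive}
The cross product $u_v\times\dots\times u_v\in H^{2n}(Y^n;V_v^{\boxtimes n})$ restricts to a nonzero class on $F(Y,n)$.
\end{lemma}

\begin{proof}
Every positive tensor power of $V_v$ is a direct sum of modules $\mathbb F_2[\pi/K]$ with $K$ conjugate into $K_v$. So its cohomology is concentrated in degree $2$. Let $V$ be an external product of $n$ such tensor powers. We prove by induction on $n$ that $H^j(F(Y,n);V)=0$ for $j<2n$, and that restriction from $Y^n$ is injective in degree $2n$.

Stratify the complement of $F(Y,n)$ in the interior of $Y^n$ by the partition into coincident robots. A stratum with $b<n$ blocks is a copy of $F(Y,b)$ of codimension $3(n-b)$. The restriction of $V$ to it is again an external product of positive tensor powers. By induction and the Thom isomorphism, this stratum contributes to $H^j(Y^n,F(Y,n);V)$ only when
$$j\ge2b+3(n-b)>2n.$$
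By the K\"unneth formula, $H^*(Y^n;V)$ is concentrated in degree $2n$. Both assertions now follow from the exact sequence of the pair.
\end{proof}

\subsection{The weight estimate}

If $Y$ has at least two parts, choose two different parts $v$ and $v'$. Otherwise let $v=v'$ be the only part, which is hyperbolic. Put
$$u=u_{v'}\times u_v\times\dots\times u_v\in H^{2s}\big(Y^s;V_{v'}\boxtimes V_v^{\boxtimes(s-1)}\big).$$
Let $\Gamma=\pi^s$. For $H\le\pi$, let $\Delta(H)\le\Gamma$ be its diagonal copy, and put $\Delta=\Delta(\pi)$. Since $Y^s=B\Gamma$, the class $u$ pulls back to the Borel construction of any $\Gamma$-space.

Define a $\pi$-graph $R$ as follows. If there is one part, $R$ is the discrete set of maximal abelian subgroups of $\pi$. Otherwise $R$ is the disjoint union of $\mathcal B$ and the discrete set of axes of the elements that act hyperbolically on $\mathcal B$.

\begin{lemma}\label{star}
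The fixed set $R^\pi$ is empty. If a nontrivial subgroup $H\le\pi$ centralizes an element $z\ne1$, then $R^H$ is a nonempty tree of diameter at most $2$. In particular $\pi$ has trivial centre.
\end{lemma}

\begin{proof}
With one part, $H$ lies in a unique maximal abelian subgroup and normalizes no other. The nonabelian group $\pi$ normalizes none.

Suppose there are several parts. By~\eqref{acyl}, the stabilizer of an axis acts faithfully on it. Being torsion-free, it is a cyclic group of translations. So $\pi$ fixes no axis. It fixes no vertex of $\mathcal B$ either, since the group of any other vertex would then lie in an abelian edge group.

If $z$ is hyperbolic, then $H$ translates along the axis of $z$, and this axis is the only point of $R^H$. If $z$ is elliptic, then $H$ preserves the bounded tree $\mathcal B^z$ and so has a fixed point. In that case $H$ stabilizes no axis, and $R^H=\mathcal B^H$ has diameter at most $2$ by~\eqref{acyl}.
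\end{proof}

Let $R_s\subseteq R^s$ be the $\Gamma$-graph of tuples whose entries have the same image in $R/\pi$. It contains $R$ diagonally. Attach a cone to each translate of this diagonal copy, to form
$$Q=R_s\cup\big(\Gamma\times_\Delta\operatorname{Cone}(R)\big).$$

\begin{lemma}\label{Q}
\textup{(a)} If $H=\pi$, or if $H$ is as in Lemma~\ref{star}, then $Q^{\Delta(H)}$ is contractible.

\textup{(b)} The class $u$ vanishes on $Q_{h\Gamma}$.
\end{lemma}

\begin{proof}
Note first that
\begin{equation}\label{centralizer}
\Delta(H)\text{ fixes }(g_1,\dots,g_s)\Delta\iff H\text{ centralizes all the elements }g_jg_1^{-1}.
\end{equation}

(a) By Lemma~\ref{star} and~\eqref{centralizer}, $Q^\Delta$ is a single cone point. For the other subgroups $H$, the tree $R^H$ is a star. Since $R/\pi$ is a forest, the entries of a point of $R_s^{\Delta(H)}$ are equally far from the centre of the star. Sliding them to the centre at the same speed contracts $R_s^{\Delta(H)}$. The space $Q^{\Delta(H)}$ is obtained from it by attaching cones on contractible spaces $R^{H'}$, with $H'$ conjugate to $H$.

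(b) Each component of $R_{h\pi}$ is homotopy equivalent to a covering space of $Y$. By excision,
$$\cd\big(Q_{h\Gamma},(R_s)_{h\Gamma}\big)=\cd\big(\operatorname{Cone}(R)_{h\pi},R_{h\pi}\big)\le3<2s.$$
So it suffices to show that $u$ vanishes on $(R_s)_{h\Gamma}$.

The discrete part of $R$ contributes components $(BA)^s$, where $A$ is cyclic or is the group of a boundary torus. In the first case $u$ vanishes for dimensional reasons. In the second it vanishes because $\gamma_v$ misses the torus.

If there are several parts, let $\phi\colon Y\to\mathcal B/\pi$ be the usual map. It sends thin bicollars of the cutting tori to the edges, and sends the rest of each part to a vertex. The preimage of $R_s\cap\mathcal B^s$ in $\widetilde Y^s$ is a graph of contractible spaces over $R_s\cap\mathcal B^s$. So the contribution of $\mathcal B$ is homotopy equivalent, over $Y^s$, to
$$\{y\in Y^s\mid\phi(y_1)=\dots=\phi(y_s)\}.$$
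This set misses $\gamma_{v'}\times\gamma_v\times Y^{s-2}$ because $v\ne v'$. Hence $u$ vanishes on it.
\end{proof}

\begin{proposition}\label{weight}
Let $f\colon Z\to Y^s$ be a map from a manifold. Suppose that $Z$ is covered by $2s$ open sets, on each of which the $s$ components of $f$ are homotopic. Then $f^*u=0$.
\end{proposition}

\begin{proof}
On each of the open sets, $f$ lifts to the covering of $Y^s$ with fibre $\Gamma/\Delta$. A partition of unity then lifts $f$ to $\mathcal E_{h\Gamma}$, where $\mathcal E$ is the join of $2s$ copies of $\Gamma/\Delta$. So it suffices to show that $u$ vanishes on $\mathcal E_{h\Gamma}$.

Let $\mathcal E'\subseteq\mathcal E$ be the subcomplex of points with nontrivial stabilizer. By~\eqref{centralizer}, each such stabilizer is conjugate to a group $\Delta(H)$ as in Lemma~\ref{Q}(a). We can therefore construct a $\Gamma$-map $\mathcal E'\to Q$, one orbit of cells at a time. By Lemma~\ref{Q}(b), $u$ vanishes on $\mathcal E'_{h\Gamma}$. The remaining cells of $\mathcal E$ are permuted freely and have dimension at most $2s-1$. Hence restriction from $\mathcal E_{h\Gamma}$ to $\mathcal E'_{h\Gamma}$ is injective in degree $2s$.
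\end{proof}

\begin{proof}[Proof of Theorem~\ref{maximal}]
Since $Y$ is aspherical and $\pi$ is a free factor of $\pi_1\Omega$, the embedding of $Y$ in $\Omega$ has a homotopy retraction. Let $f_i\colon F(\Omega,n)^s\to Y^s$ record the $s$ positions of robot $i$ and apply this retraction to each of them. On $F(Y,n)^s$, the product $f_1^*u\cdots f_n^*u$ is the cross product of $s$ classes as in Lemma~\ref{survive}. So it is nonzero, by the K\"unneth formula.

Suppose that $2sn$ local domains cover $F(\Omega,n)^s$. Divide them into $n$ groups of $2s$, and let $Z_i$ be the union of the $i$-th group. By Proposition~\ref{weight}, $f_i^*u$ vanishes on $Z_i$. As the $Z_i$ cover, the product vanishes, which is a contradiction.
\end{proof}

\section{Other configuration spaces}\label{other}

Proposition~\ref{criterion} is not restricted to dimension three. For free actions, it shows that every robot obtains the saving that Grant's bound~\cite{Gr} gives to a single one.

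\begin{theorem}\label{action}
Let a compact connected Lie group $G$ act smoothly and freely on a closed connected manifold $M$ of dimension $d\ge3$. Then, for $n\ge2$,
$$\TC_s(F(M,n))\le n(sd-\dim G).$$
\end{theorem}

\begin{proof}
Put $N=n(sd-\dim G)$. Then $2N\ge2(s-1)dn\ge sdn$, so~\eqref{dim} gives $s\hdim F(M,n)\le2N-1$. Apply Proposition~\ref{criterion} with the single mode $(M,M,G)$.

Let $\beta$ be a block of $\lambda$ with $k$ elements. By~\eqref{dim} and Lemma~\ref{quotient}, it contributes at most $s((d-1)k+1)-\dim G$ to the cohomological dimension of the base. By Corollary~\ref{connJ}, it raises the connectivity of the local system above $N+1$ by $(d-2)r_\beta\ge(d-2)(k-1)$. The difference of these two numbers is at most
$$(sd-\dim G)+(k-1)\big((s-1)(d-1)+1\big).$$
This is at most $k(sd-\dim G)$, because $(s-1)(d-1)+1\le(s-1)d\le sd-\dim G$. Summing over the blocks and using~\eqref{ahss}, we find that $E_\lambda$ is $1$-connective.
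\end{proof}

\begin{proof}[Proof of Theorem~\ref{tori}]
We may assume $n\ge2$. The splitting $F(T^d,n)\cong T^d\times F(T^d-\{1\},n-1)$ and~\eqref{dim} give the upper bound $(s-1)d+(n-1)s(d-1)$. This is the asserted value when $s\ge d$. If $s<d$, then $d\ge3$, and Theorem~\ref{action} with $G=T^d$ gives the asserted value $(s-1)dn$ as an upper bound.

For the lower bound, consider the map
$$\delta\colon F(T^d,n)^s\to(T^{dn})^{s-1},\qquad\delta(b_1,\dots,b_s)=(b_2b_1^{-1},\dots,b_sb_1^{-1}).$$
It pulls one-dimensional classes back to zero-divisors. For $j\in[s]$, let $K_j\le(T^d)^n$ be the subtorus on which all $n$ robots have the same coordinate in position $\min\{j,d\}$. It has dimension $(d-1)n+1$, and one of its translates lies in $F(T^d,n)$.

On the product of these translates, $\delta$ is a translate of a homomorphism whose kernel is isomorphic to $\bigcap_jK_j$. This intersection has dimension $d+(n-1)(d-\min\{s,d\})$. So the zero-divisors restrict to a subspace of $H^1(\prod_jK_j;\mathbb Q)$ of dimension
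$$s\big((d-1)n+1\big)-d-(n-1)\big(d-\min\{s,d\}\big),$$
which is the number in the statement. The product of a basis of this subspace is nonzero in the exterior algebra $H^*(\prod_jK_j;\mathbb Q)$. Proposition~\ref{basic} completes the proof.
\end{proof}

\end{document}
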